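\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\Gen}{\operatorname{\mathsf{Gen}}}
\newcommand{\mods}{\operatorname{\mathsf{mod}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\topp}{top}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Last terms of $\tau$-exceptional sequences]{Last terms of $\tau$-exceptional sequences with applications to transitivity of mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

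\begin{abstract}
Buan, Kaipel and Terland proved that mutation of complete $\tau$-exceptional sequences is transitive for Nakayama algebras. We give a short proof by induction on the rank, in which only the last term of a sequence is ever computed. It rests on the observation that one mutation can exchange this term for its projective cover. A variant of the argument recovers the theorem of Buan, Hanson and Marsh that transitivity holds for every $\tau$-tilting finite algebra.
\end{abstract}

\maketitle

\section{Introduction}

Exceptional sequences and their mutations originate in the study of vector bundles and derived categories \cite{GR87,Bon89}. For modules over a hereditary algebra, Crawley-Boevey \cite{CB93} and Ringel \cite{Rin94} showed that any two complete exceptional sequences are connected by mutations. Over other finite-dimensional algebras such sequences need not exist. The $\tau$-exceptional sequences of Buan and Marsh \cite{BM21}, which are built from $\tau$-tilting theory \cite{AIR14} and $\tau$-tilting reduction \cite{Jas15}, do not have this defect. Mendoza and Treffinger \cite{MT20} put them in bijection with TF-ordered $\tau$-rigid modules, and Buan, Hanson and Marsh \cite{BHM24} equipped them with a mutation extending the hereditary one.

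This mutation is not transitive for all algebras, as an example of rank two in \cite{BHM24} shows. Our aim is to give a short proof of the following theorem of Buan, Kaipel and Terland \cite[Thm.~1.2]{BKT25}. The ground field is arbitrary and the algebra need not be connected.

\begin{theorem}[Theorem~\ref{thm:nakayama}]\label{thm:intro1}
Over a Nakayama algebra, any two complete $\tau$-exceptional sequences are connected by a sequence of left mutations. Equivalently, so are any two TF-ordered $\tau$-tilting modules.
\end{theorem}

The proof in \cite{BKT25} determines the Bongartz and co-Bongartz completions of indecomposable modules and derives mutation formulas in six cases, one of them irregular. It then realises both changes of TF-order and mutations of $\tau$-tilting modules by these formulas. A shorter and more general proof was later found by Buan, Hanson and Marsh \cite{BHM25}, who obtained the following.

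\begin{theorem}[Theorem~\ref{thm:finite}]\label{thm:intro2}
The conclusion of Theorem~\ref{thm:intro1} holds for every $\tau$-tilting finite algebra.
\end{theorem}

Their argument passes through gen-minimal $\tau$-rigid modules. It relies on the theorem that such a module is determined by its $\tau$-perpendicular category, on results about the occurrence of irregular pairs, and on the associativity of the reduction maps. Summands are reordered by means of an analysis of three cases in corank two.

We need none of these ingredients. By induction on the rank, all complete sequences with a given last term lie in one orbit, so it is enough to connect the possible last terms. The last term of a regular mutation can be read off from the definition. Write $C\sim C'$ if $C$ and $C'$ are connected in this way. Over a Nakayama algebra, a comparison of lengths shows that every indecomposable $\tau$-rigid module is connected to its projective cover. If $P$ and $Q$ are distinct indecomposable projectives, and $f_PQ$ is the quotient of $Q$ by the trace of $P$, then
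\[ P\sim f_PQ\sim Q. \]
This proves Theorem~\ref{thm:intro1}. For Theorem~\ref{thm:intro2}, we replace the passage to the projective cover by a descent to a module whose composition factors are all isomorphic.

Several of the ideas have precedents. Fixing an end term and inducting on the rank is the classical way to prove transitivity of the Hurwitz action in finite Coxeter groups, see \cite[Prop.~1.6.1]{Bes03}, and induction over perpendicular categories is used in \cite{CB93}. Kaipel and Terland \cite{KT25}, in their work on the braid relations, describe regular mutation through its last term and consider classes of algebras closed under reduction. The route from $P$ to $Q$ through $f_PQ$ occurs in the proof of \cite[Lem.~5.1]{BKT25}, and a descending chain of torsion classes is used for corank two in \cite[Sec.~2]{BHM25}. What we add is that these simple moves suffice once only last terms are compared. We neither use nor reprove the explicit mutation formulas of \cite{BKT25}, and we do not treat incomplete sequences, which \cite{BHM25} also covers.

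The paper is organised as follows. Section~\ref{sec:background} collects the definitions and standard facts, and Section~\ref{sec:last} reduces transitivity to a statement about last terms. We prove Theorem~\ref{thm:intro1} in Section~\ref{sec:nakayama} and Theorem~\ref{thm:intro2} in Section~\ref{sec:finite}. These two sections are independent of each other. Section~\ref{sec:examples} illustrates both arguments.

\section{Background}\label{sec:background}

Let $\Lambda$ be a finite-dimensional algebra over a field $K$, and write $\mods\Lambda$ for its category of finite-dimensional left modules. Modules are considered up to isomorphism. The \emph{rank} $n$ of $\Lambda$ is the number of simple modules, and $\ell(M)$ is the length of a module $M$. We write $\add M$ for the direct summands, and $\Gen M$ for the quotients, of finite direct sums of copies of $M$. We also put
\[ M^\perp=\{X\mid \Hom(M,X)=0\},\qquad {}^\perp M=\{X\mid \Hom(X,M)=0\}. \]
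The quotient of $X$ by the sum of the images of all maps $M\to X$ is denoted by $f_MX$. A module $X$ in a subcategory $\mathcal X$ is \emph{$\Ext$-projective in $\mathcal X$} if $\Ext^1(X,\mathcal X)=0$. A full subcategory is \emph{wide} if it is closed under kernels, cokernels and extensions.

\subsection{$\tau$-tilting theory}

Let $\tau$ be the Auslander--Reiten translation. A module $M$ is \emph{$\tau$-rigid} if $\Hom(M,\tau M)=0$. A basic $\tau$-rigid module with $n$ indecomposable summands is \emph{$\tau$-tilting}. The algebra is \emph{$\tau$-tilting finite} if it has only finitely many indecomposable $\tau$-rigid modules.

\begin{theorem}[{\cite[Thm.~1.4]{Jas15}, \cite[Thm.~4.12]{DIRRT23}}]\label{thm:jasso}
Let $C$ be an indecomposable $\tau$-rigid module. Then $J(C)=C^\perp\cap{}^\perp\tau C$ is a wide subcategory of $\mods\Lambda$, and it is equivalent to $\mods\Gamma$ for a finite-dimensional algebra $\Gamma$ of rank $n-1$.
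\end{theorem}

We call $\Gamma$ a \emph{reduction} of $\Lambda$. All notions defined for module categories are transferred to $J(C)$ along this equivalence.

\subsection{$\tau$-exceptional sequences and TF-orders}

\begin{definition}[{\cite[Def.~1.3]{BM21}}]
A sequence $(X_1,\dots,X_t)$ of indecomposable modules is \emph{$\tau$-exceptional} if $X_t$ is $\tau$-rigid and, in case $t>1$, the sequence $(X_1,\dots,X_{t-1})$ is $\tau$-exceptional in $J(X_t)$. It is a \emph{pair} if $t=2$ and \emph{complete} if $t=n$.
\end{definition}

Define $J(X_1,\dots,X_t)$ recursively as the category $J(X_1,\dots,X_{t-1})$ formed inside $J(X_t)$. It is equivalent to a module category of rank $n-t$. If $t<n$, any of its indecomposable projective objects can be added to the sequence as a new first term. Hence every $\tau$-exceptional sequence extends on the left to a complete one.

A $\tau$-rigid module $M_1\oplus\dots\oplus M_t$, with its indecomposable summands in this order, is \emph{TF-ordered} if $M_i\notin\Gen M_{>i}$ for all $i$, where $M_{>i}=\bigoplus_{j>i}M_j$.

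\begin{theorem}[{\cite[Thm.~5.1]{MT20}}]\label{thm:mt}
The assignment
\[ \Psi(M_1\oplus\dots\oplus M_t)=(f_{M_{>1}}M_1,\ f_{M_{>2}}M_2,\ \dots,\ M_t) \]
is a bijection from TF-ordered $\tau$-rigid modules with $t$ summands to $\tau$-exceptional sequences of length $t$.
\end{theorem}

In particular, each $\tau$-exceptional pair equals $(f_CB,C)$ for a unique TF-ordered $\tau$-rigid module $B\oplus C$. It also follows that a $\tau$-tilting finite algebra has finitely many $\tau$-exceptional sequences, so its reductions are again $\tau$-tilting finite.

\subsection{Mutation}

Let $\Lambda$ be $\tau$-tilting finite. \emph{Left mutation} is a permutation $\varphi$ of the set of $\tau$-exceptional pairs which satisfies $J(\varphi(X,C))=J(X,C)$ \cite[Sec.~4]{BHM24}. We recall the part of its definition that we use.

A pair $(X,C)=\Psi(B\oplus C)$ is \emph{left regular} if $C$ is projective or $C$ is not $\Ext$-projective in ${}^\perp\tau B$ \cite[Def.~3.11]{BHM24}. In these two cases, \cite[Def.-Prop.~4.3]{BHM24} defines the last term of $\varphi(X,C)$ to be $E_{C[1]}^{-1}(X)$ and $E_C^{-1}(X)$, respectively. Here $E$ denotes the reduction bijections of \cite{BM21}, which by definition satisfy $E_{C[1]}(X)=X$ and $E_C(B)=f_CB$. Writing $\ast$ for a term that we leave unspecified, the definition thus reads as follows.
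\begin{enumerate}
\item[(M1)] If $(X,C)$ is a $\tau$-exceptional pair and $C$ is projective, then $\varphi(X,C)=(\ast,X)$.
\item[(M2)] If $B\oplus C$ is a TF-ordered $\tau$-rigid module and $C$ is not $\Ext$-projective in ${}^\perp\tau B$, then $\varphi(f_CB,C)=(\ast,B)$.
\end{enumerate}

For $1\leq i<n$, the left mutation $\varphi_i$ of a complete sequence $(X_1,\dots,X_n)$ replaces $(X_i,X_{i+1})$ by its left mutation in $J(X_{i+2},\dots,X_n)$ and keeps the other terms \cite[Def.~5.2]{BHM24}. For $i=n-1$ this category is $\mods\Lambda$. Mutation of TF-ordered $\tau$-tilting modules is defined in \cite{BKT25} as $\Psi^{-1}\varphi_i\Psi$.

The maps $\varphi_i$ are permutations of the finite set of complete sequences, and mutation is \emph{transitive} if the group they generate has a single orbit. Each $\varphi_i$ has finite order, so two sequences in the same orbit are always connected by left mutations alone.

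\section{Mutation and last terms}\label{sec:last}

\begin{definition}
For a $\tau$-tilting finite algebra, let $\sim$ be the smallest equivalence relation on the indecomposable $\tau$-rigid modules such that $C\sim C'$ whenever there are $\tau$-exceptional pairs with $\varphi(X,C)=(X',C')$.
\end{definition}

\begin{proposition}\label{prop:induction}
Let $\mathcal A$ be a class of $\tau$-tilting finite algebras which is closed under reductions. Assume that $\sim$ has a single equivalence class for every algebra in $\mathcal A$ of rank at least two. Then mutation is transitive for every algebra in $\mathcal A$.
\end{proposition}

\begin{proof}
We use induction on the rank $n$ of $\Lambda\in\mathcal A$. If $n=1$, the unique simple module is both a quotient and a submodule of every nonzero module. So $\Hom(C,\tau C)=0$ forces $\tau C=0$, and the only complete sequence consists of the indecomposable projective.

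Let $n\geq2$, and let $C$ be indecomposable and $\tau$-rigid. Deleting the last term identifies the complete sequences ending in $C$ with the complete sequences of $J(C)$. By definition, it also identifies $\varphi_1,\dots,\varphi_{n-2}$ with the mutations in $J(C)$. By induction, the complete sequences ending in $C$ therefore lie in a single orbit, which we call $\mathcal O(C)$.

Suppose that $\varphi(X,C)=(X',C')$. Extend $(X,C)$ on the left to a complete sequence. Applying $\varphi_{n-1}$ gives a sequence ending in $C'$, so $\mathcal O(C)=\mathcal O(C')$. As $\sim$ has a single class, all the orbits $\mathcal O(C)$ coincide. Every complete sequence belongs to one of them.
\end{proof}

\section{Transitivity for Nakayama algebras}\label{sec:nakayama}

A module is \emph{uniserial} if its submodules form a chain, and $\Lambda$ is a \emph{Nakayama algebra} if its indecomposable projective and injective modules are uniserial. We use two textbook facts about such an algebra, see \cite[Sec.~IV.2, VI.2]{ARS95} or \cite[Thm.~V.3.5, V.4.1]{ASS06}. First, every indecomposable module $C$ is uniserial, and hence is a quotient of an indecomposable projective. In particular, $\Lambda$ is representation-finite and so $\tau$-tilting finite. Second, $\ell(\tau C)=\ell(C)$ if $C$ is indecomposable and not projective.

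\begin{lemma}\label{lem:cover}
Let $\Lambda$ be a Nakayama algebra, and let $C$ be an indecomposable $\tau$-rigid module with projective cover $p\colon P\to C$. Then $C\sim P$.
\end{lemma}

\begin{proof}
We may assume that $C$ is not projective. The image of any map $g\colon P\to\tau C$ has length at most $\ell(\tau C)=\ell(C)$. As $P$ is uniserial, this gives $\ker p\subseteq\ker g$. So $g$ factors through $C$, and $g=0$ because $C$ is $\tau$-rigid. Since $\tau P=0$, the module $P\oplus C$ is $\tau$-rigid. It is TF-ordered, because an epimorphism $C^r\to P$ would split and force $P\cong C$. Finally, $C$ is not $\Ext$-projective in ${}^\perp\tau P=\mods\Lambda$. Now (M2) gives $\varphi(f_CP,C)=(\ast,P)$.
\end{proof}

\begin{theorem}\label{thm:nakayama}
For a Nakayama algebra, mutation is transitive on complete $\tau$-exceptional sequences and on TF-ordered $\tau$-tilting modules.
\end{theorem}

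\begin{proof}
We check the two hypotheses of Proposition~\ref{prop:induction}. The first is also noted in \cite[Sec.~4.1]{BKT25}. Since $J(C)$ is wide, its indecomposable objects are indecomposable $\Lambda$-modules, and their subobjects in $J(C)$ are submodules. These objects are therefore uniserial in $J(C)$. So every reduction of a Nakayama algebra is a Nakayama algebra.

For the second, by Lemma~\ref{lem:cover} it suffices to show that $P\sim Q$ for non-isomorphic indecomposable projectives $P$ and $Q$. The module $Q\oplus P$ is $\tau$-rigid and TF-ordered, so $(f_PQ,P)$ is a $\tau$-exceptional pair. By (M1), its left mutation ends in $f_PQ$. Hence $f_PQ$ is indecomposable and $\tau$-rigid, and $P\sim f_PQ$. As a nonzero quotient of $Q$, the module $f_PQ$ has projective cover $Q$. So $f_PQ\sim Q$ by Lemma~\ref{lem:cover}.

This proves the statement for sequences, and the bijection $\Psi$ carries it over to TF-ordered modules.
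\end{proof}

\section{Transitivity for $\tau$-tilting finite algebras}\label{sec:finite}

In this section $\Lambda$ is any $\tau$-tilting finite algebra. Projective covers of indecomposable modules may now decompose, so we need a substitute for Lemma~\ref{lem:cover}.

We use the following standard fact \cite[Prop.~1.1, 1.2]{AIR14}. If $M$ is basic and $\tau$-rigid, then the direct sum $T$ of the indecomposable $\Ext$-projectives in $\Gen M$ is $\tau$-rigid, has $M$ as a summand, and is a tilting module over $\Lambda/\ann M$. In particular, the number of indecomposable summands of $T$ is the number of non-isomorphic composition factors of $M$.

\begin{lemma}\label{lem:descent}
For each indecomposable $\tau$-rigid module $M$ there is an indecomposable $\tau$-rigid module $L\in\Gen M$ such that $L\sim M$ and all composition factors of $L$ are isomorphic.
\end{lemma}

\begin{proof}
Only finitely many subcategories $\Gen M$ occur, so we may use induction along their inclusions. If all composition factors of $M$ are isomorphic, take $L=M$. Otherwise $T$ has an indecomposable summand $N\not\cong M$. Then $N\in\Gen M$ and $M\oplus N$ is $\tau$-rigid. It suffices to show that $\Gen N\subsetneq\Gen M$ and that $N\sim M$.

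If $M$ belonged to $\Gen N$, it would be the sum of the images of the composites $M\to N\to M$. None of these is invertible, so they all lie in the nilpotent ideal $R=\rad\End(M)$. Then $M=RM$, which is impossible as $M\neq0$. Hence $\Gen N\subsetneq\Gen M$, and $M\oplus N$ is TF-ordered.

Let $g\colon M^r\to N$ be the map whose components form a basis of $\Hom(M,N)$. It is surjective since $N\in\Gen M$, and it does not split since $N\notin\add M$. We show that $Y=\ker g$ lies in ${}^\perp\tau M$, arguing as in \cite[Lem.~2.6]{AIR14}. Consider the exact sequence
\[ 0=\Hom(M^r,\tau M)\to\Hom(Y,\tau M)\to\Ext^1(N,\tau M)\to\Ext^1(M^r,\tau M). \]
By Auslander--Reiten duality, the last map is dual to the map $\underline{\Hom}(M,M^r)\to\underline{\Hom}(M,N)$ induced by $g$, which is surjective. The last map is therefore injective, and $\Hom(Y,\tau M)=0$. Since $\Ext^1(N,Y)\neq0$, the module $N$ is not $\Ext$-projective in ${}^\perp\tau M$. Now (M2) gives $N\sim M$.
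\end{proof}

\begin{theorem}\label{thm:finite}
For a $\tau$-tilting finite algebra, mutation is transitive on complete $\tau$-exceptional sequences and on TF-ordered $\tau$-tilting modules.
\end{theorem}

\begin{proof}
The class of $\tau$-tilting finite algebras is closed under reductions. By Proposition~\ref{prop:induction}, it remains to show that $\sim$ has a single class when $n\geq2$.

Let $M$ be indecomposable and $\tau$-rigid. Choose $L$ as in Lemma~\ref{lem:descent}, and let $S$ be its composition factor. If $P$ is any indecomposable projective with $\topp P\not\cong S$, then $L\in P^\perp=J(P)$. The category $P^\perp$ is $\mods\Lambda/\langle e\rangle$ for an idempotent $e$, and a $\tau$-rigid module lying in it is also $\tau$-rigid over $\Lambda/\langle e\rangle$ \cite[Lem.~2.1]{AIR14}. So $(L,P)$ is a $\tau$-exceptional pair, and (M1) gives
\[ P\sim L\sim M. \]
Such a $P$ exists because $n\geq2$, so every class contains a projective. If $M$ is itself projective, then $L\in\Gen M$ forces $S\cong\topp M$. In that case $P$ can be any indecomposable projective other than $M$. Hence all indecomposable projectives lie in one class.
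\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $\Lambda$ be the cyclic Nakayama algebra of rank three with radical square zero. We read indices modulo $3$ and let $P(i)$ have top $S(i)$ and socle $S(i-1)$. All six indecomposable modules are $\tau$-rigid. The category $J(P(i))$ is hereditary of type $\mathbb A_2$, while $J(S(i))$ is semisimple. This gives fifteen complete sequences:
\[
\begin{array}{c|l}
\text{last term}&\text{complete sequences}\\ \hline
P(i)&(S(i+2),S(i+1),P(i)),\ \ (P(i+2),S(i+2),P(i)),\ \ (S(i+1),P(i+2),P(i))\\
S(i)&(S(i+1),P(i),S(i)),\ \ (P(i),S(i+1),S(i))
\end{array}
\]
For each last term, $\varphi_1$ permutes the listed sequences cyclically. We have $f_{P(i)}P(i+1)=S(i+1)$, and the relations $P(i)\sim S(i+1)\sim P(i+1)$ from the proof of Theorem~\ref{thm:nakayama} are realised by
\[ (S(i+2),S(i+1),P(i))\overset{\varphi_2}{\longmapsto}(S(i+2),P(i+1),S(i+1))\overset{\varphi_2}{\longmapsto}(S(i+2),P(i),P(i+1)). \]
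These mutations join the six $\varphi_1$-orbits.
\end{example}

\begin{example}
Let $\Lambda$ be the path algebra of $1\to2\leftarrow3$. The injective module $I(2)$ has projective cover $P(1)\oplus P(3)$, so Lemma~\ref{lem:cover} does not extend to this algebra. The descent in Lemma~\ref{lem:descent} leads from $P(1)$ to $S(1)$, from $P(3)$ to $S(3)$, and from $I(2)$ to either of these simples. Thus
\[ P(1)\sim S(1)\sim I(2)\sim S(3)\sim P(3). \]
The one remaining indecomposable module is $P(2)$, and $P(2)\sim S(1)$ by (M1).
\end{example}

\end{document}
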